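\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Lm}{L^{--}}
\newcommand{\Lp}{L^{++}}

\begin{document}

\begin{center}
{\LARGE \bf Baryon and Lepton Number Selection Rules\\[4pt] with Scalar Bilinears}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine every pattern of baryon and lepton number violation that can be produced by the scalars coupling to two standard-model fermions, for any number of copies of each. Exactly 19 selection rules are possible if symmetries may be imposed, and exactly 14 of them arise accidentally. There are four maximal models with a stable proton, and twelve minimal models which violate baryon number without proton decay. The proofs rest on a complete list of the 48 trilinear and 205 quartic couplings involved. We then show that with scalars of arbitrary hypercharge, every selection rule consistent with Lorentz invariance is accidental in some renormalizable model.
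\end{abstract}

The standard model conserves baryon number $B$ and lepton number $L$ only because its fields admit no renormalizable term that breaks them. Grand unified theories remove this protection, and some of their scalars may lie far below the unification scale. Whether proton decay, $n-\bar n$ oscillations, dinucleon decay or neutrinoless double beta decay can then occur depends on the subgroup of $U(1)_B\times U(1)_L$ left unbroken \cite{wein}. In this paper we find that subgroup for every collection of scalar bilinears, i.e.\ scalars with a Yukawa coupling to two standard-model fermions.

Early catalogues of the self-couplings of these scalars are in \cite{bfv,mrs}. Klapdor-Kleingrothaus, Ma and Sarkar \cite{kms} sorted 38 trilinear couplings and a number of quartic ones by the processes they mediate. Arnold, Fornal and Wise \cite{afw} found nine models with two kinds of scalars in which $B$ is violated but the proton is stable. Further couplings of diquarks and dileptons were given in \cite{gy,hmw}, and those of leptoquarks in \cite{ks,cs,dfs}. Recently the tree-level completions of nonderivative $B$-violating operators have been enumerated through dimension 15 \cite{hst}, and those of derivative operators through dimension 12 \cite{hs}. These works start from a coupling or an operator and find the fields that produce it. We ask instead what remains conserved when all the couplings of a given set of fields act together. To our knowledge this has been settled only for particular sets of fields. Here we settle it for all of them.

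The scalar bilinears are shown in Table 1, in the notation of \cite{kms}. A {\it model} consists of the standard model, with three generations and no right-handed neutrinos, plus any finite number of copies of these scalars, each with at least one Yukawa coupling. It is {\it generic} if all renormalizable gauge-invariant terms are present with generic coefficients. We assume that color and electric charge are unbroken, and we work to all orders in perturbation theory, ignoring electroweak instantons.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|l|c|c|}
\hline
Family & Members $(SU(3),SU(2),y)$ & $(B,L)$ & $r$\\
\hline
$D_-$ & $Y_d\,(3^*,1,-2/3)$, \ $\Delta_a\,(6,1,-2/3)$ & $(2/3,0)$ & $-1$\\
$D_0$ & $Y_a\,(3^*,1,1/3)$, \ $Y_b\,(3^*,3,1/3)$, & $(2/3,0)$ & $0$\\
 & $\Delta_b\,(6,1,1/3)$, \ $\Delta_L\,(6,3,1/3)$ & & \\
$D_+$ & $Y_c\,(3^*,1,4/3)$, \ $\Delta_c\,(6,1,4/3)$ & $(2/3,0)$ & $1$\\
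\hline
$X_a$ & $(3,2,1/6)$ & $(1/3,-1)$ & $-1/2$\\
$X_b$ & $(3,2,7/6)$ & $(1/3,-1)$ & $1/2$\\
\hline
$E_0$ & $\chi\,(1,1,-1)$, \ $\xi\,(1,3,-1)$ & $(0,2)$ & $0$\\
$\Lm$ & $(1,1,-2)$ & $(0,2)$ & $-1$\\
\hline
$H$ & $\phi\,(1,2,1/2)$, \ $\Sigma\,(8,2,1/2)$ & $(0,0)$ & $1/2$\\
\hline
\end{tabular}
\caption{The scalar bilinears. Here $y$ is the hypercharge and $r=y-(B-L)/2$. The four blocks are denoted by $D$, $X$, $E$ and $H$.}
\end{center}
\end{table}

Each scalar is given the $(B,L)$ of the fermion pair to which it couples. There is a choice only for $Y_a$, $Y_b$ and $Y_c$, which may be diquarks with $(2/3,0)$ or leptoquarks with $(-1/3,-1)$. We count them as diquarks unless we say otherwise. Every term of the Lagrangian then carries a {\it charge} $(B,L)$, which we quote up to an overall sign. It lies in the lattice
\begin{equation}
\Lambda_0=\{(B,L)\in\mathbb Z^2:\ B+L\ \mbox{even}\}.
\end{equation}
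The {\it selection rule} of the model is the subgroup $\Lambda\subseteq\Lambda_0$ generated by these charges. It does not depend on the choice just made, because a multiplet with both kinds of Yukawa coupling already supplies the difference $(1,1)$.

The change of $(B,L)$ in any Feynman diagram is the sum of the charges of its vertices, so it lies in $\Lambda$. Conversely, attaching fermion pairs to a scalar vertex gives a tree amplitude with the charge of that vertex. This amplitude is nonzero, since its residue at the scalar poles is a product of nonzero couplings. The unbroken subgroup of $U(1)_B\times U(1)_L$ therefore consists of exactly those phases which are trivial on $\Lambda$. The only vacuum expectation value that could break it is that of $\xi$. This adds the charge $(0,2)$, which a generic model already has from the term $\xi\phi\phi$.

A generic model has no other internal symmetry, apart from the separate lepton flavors when no new scalar couples to leptons. Indeed, such a symmetry acts by phases on the nondegenerate scalar mass eigenstates. On the fermions, the Higgs Yukawa couplings leave only hypercharge, $B$ and the three lepton flavors. Any further scalar coupled to leptons reduces the flavors to $L$, and the Yukawa couplings then fix the phases of all the scalars. We call the selection rule of a generic model {\it accidental}.

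We now find the possible terms. Let a product of scalars contain net numbers $d$, $x$ and $e$ of the fields $D$, $X$ and $E$. Then $B=(2d+x)/3$ and $L=2e-x$. Color triality requires $x\equiv d \pmod 3$, and weak isospin requires an even number of doublets. With at most four fields, $(d,x)$ is up to sign one of $(0,0)$, $(3,0)$, $(0,3)$, $(1,1)$, $(1,-2)$, $(2,-1)$ and $(2,2)$. The quadratic terms only mix identical representations and have zero charge. Up to conjugation, the trilinear and quartic terms are of the types
\begin{gather}
DDD,\quad DXH,\quad DX^\dagger X^\dagger,\quad EP,\quad EEE, \label{t3}\\[4pt]
\begin{gathered}
DDDE,\quad DDDE^\dagger,\quad DXHE,\quad DXHE^\dagger,\quad DDX^\dagger H,\quad DDXX,\\
XXXH,\quad DX^\dagger X^\dagger E,\quad DX^\dagger X^\dagger E^\dagger,\quad EEP,\quad EEEE,\quad PP.
\end{gathered} \label{t4}
\end{gather}
In these two lines $H$ may also stand for $H^\dagger$, and $P$ is any of the pairs $HH$, $DD^\dagger$, $XX^\dagger$, $EE^\dagger$. The types $DX^\dagger X^\dagger E^\dagger$ and $PP$ have zero charge. For the others, hypercharge conservation reads
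\begin{equation}
\textstyle\sum r=-(B-L)/2 . \label{hyp}
\end{equation}
Since $r$ takes at most three values in each block of Table 1, the solutions can be read off. They are given in Tables 2 and 3.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$(B,L)$ & Form & Number\\
\hline
$(2,0)$ & $D_-D_0D_0$, \ $D_-D_-D_+$ & 8, 4\\
\hline
$(1,-1)$ & $D_-X_aH$, \ $D_-X_bH^\dagger$, \ $D_0X_aH^\dagger$ & 3, 3, 6\\
\hline
$(0,2)$ & $D_0X_a^\dagger X_a^\dagger$, \ $D_+X_a^\dagger X_b^\dagger$ & 4, 2\\
 & $E_0HH$, \ $E_0X_bX_a^\dagger$, \ $E_0E_0\Lp$ & 4, 2, 2\\
 & $E_0D_0D_-^\dagger$, \ $E_0D_+D_0^\dagger$, \ $\Lm D_+D_-^\dagger$ & 4, 4, 2\\
\hline
\end{tabular}
\caption{The 48 trilinear couplings. The last column counts the products of multiplets allowed by rules (i) and (ii), not their independent contractions.}
\end{center}
\end{table}

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|l|l|}
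\hline
$(B,L)$ & Form & Number\\
\hline
$(2,2)$ & $D_0D_0D_0E_0$, \ $D_+D_0D_-E_0$ & 21, 10\\
 & $D_+D_0D_0\Lm$, \ $D_+D_+D_-\Lm$ & 8, 4\\
\hline
$(1,1)$ & $D_-X_bHE_0$, \ $D_0WE_0$, \ $D_+X_aH^\dagger E_0$ & 6, 24, 6\\
 & $D_0X_bH\Lm$, \ $D_+W\Lm$ & 6, 6\\
 & $D_-D_0X_a^\dagger H$, \ $D_+D_0X_b^\dagger H^\dagger$ & 14, 14\\
 & $D_0D_0W^\dagger$, \ $D_+D_-W^\dagger$ & 34, 14\\
\hline
$(2,-2)$ & $D_-D_-D_0E_0^\dagger$, \ $D_-D_-D_-\Lp$ & 8, 3\\
 & $D_-D_0X_aX_a$, \ $D_-D_-X_aX_b$ & 8, 3\\
\hline
$(1,-3)$ & $X_aX_aX_aH^\dagger$, \ $D_-X_aH^\dagger E_0^\dagger$ & 2, 6\\
\hline
$(0,4)$ & $D_+X_a^\dagger X_a^\dagger E_0$, \ $D_+D_-^\dagger E_0E_0$ & 4, 4\\
\hline
\end{tabular}
\caption{The 205 quartic couplings of nonzero charge, counted as in Table 2. Here $W$ is $X_aH$ or $X_bH^\dagger$.}
\end{center}
\end{table}

Members of the families may be inserted in the tables subject to two rules.
\begin{itemize}
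\item[(i)] {\it Color.} The number of sextets in $DDD$ cannot be two. The two fields in $DD^\dagger$ or $HH$ must have the same color representation. With $\phi$ or $\phi^\dagger$, the $D$ in $DXH$ must be an antitriplet, and $DDX^\dagger H$ may contain at most one sextet. Dileptons are spectators, and there is no other restriction. This follows from
\begin{gather*}
3^*\otimes3^*=3+6^*,\qquad 6\otimes3^*=3+15,\\
6\otimes6=6^*+15+15',\qquad 3\otimes8=3+6^*+15 .
\end{gather*}
\item[(ii)] {\it Isospin.} A product without doublets cannot contain exactly one triplet. The entries with doublets are unrestricted, since they have either four doublets, or two doublets and at most two triplets.
\end{itemize}

Bose statistics also matters. If a repeated multiplet has only one copy, just its symmetric powers are available. In terms of color and isospin dimensions, the symmetric squares are
\begin{equation}
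\begin{array}{ll}
Y_{a,c,d}:\ (6^*,1), & Y_b:\ (6^*,1+5)+(3,3),\\
\Delta_{a,b,c}:\ (6^*+15',1),\qquad & \Delta_L:\ (6^*+15',1+5)+(15,3),\\
X:\ (6,3)+(3^*,1), & \xi:\ (1,1+5),
\end{array}
\end{equation}
and the color-singlet part of $H^2$ is $(1,3)$. The symmetric cube of $X_a$ is $(10,4)+(8,2)$. The color-singlet part of the symmetric cube is empty for $Y_a$ and $Y_d$, is an isosinglet for $Y_b$, $\Delta_a$ and $\Delta_b$, and is $3+7$ for $\Delta_L$. A second copy supplies every missing contraction except one that is totally antisymmetric in three fields. Comparing with the remaining fields in each entry, we find that the products
\begin{equation}
\begin{array}{l}
Y_dY_a^2,\quad Y_dY_b^2,\quad Y_cY_d^2,\quad Y_bX_a^{\dagger2},\quad \Delta_bX_a^{\dagger2},\quad \chi\phi^2,\quad \chi\Sigma^2,\\[3pt]
Y_a^2Y_b\xi,\quad Y_aY_b^2\chi,\quad Y_b^3\xi,\quad \Delta_bY_b^2\xi,\quad \Delta_LY_b^2\chi,\quad \Delta_b\Delta_L^2\xi,\\[3pt]
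Y_cY_a^2\Lm,\quad Y_cY_b^2\Lm,\quad Y_c^2Y_d\Lm,\quad Y_a^2X_a^\dagger\phi^\dagger,\quad Y_a^2X_b^\dagger\phi,\\[3pt]
Y_d^2Y_a\chi^\dagger,\quad Y_d^2Y_b\xi^\dagger,\quad Y_d\Delta_LX_a^2,\quad \Delta_aY_bX_a^2,\quad \Delta_a\Delta_bX_a^2,\\[3pt]
X_a^3\phi^\dagger,\quad Y_cX_a^{\dagger2}\xi,\quad \Delta_cX_a^{\dagger2}\chi
\end{array} \label{two}
\end{equation}
need two copies of the repeated field, and that
\begin{equation}
Y_a^3\chi,\qquad \Delta_L^3\chi,\qquad Y_d^3\Lp \label{three}
\end{equation}
need three. All other entries exist with single copies. Several of these zeros were noted in \cite{afw,cs,dfs}.

The 38 trilinear couplings without $\Sigma$ are those of \cite{kms}, and the tables contain all the interactions listed in \cite{gy}. Of the 38 quartic couplings with $|B-L|=4$, nine appear in \cite{kms}. That list also omits the 124 couplings of charge $(1,1)$, and its $\widetilde{\cal O}_{40}$ should read $Y_c^2Y_d\Lm$.

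The selection rule of any generic model can now be written down. It is generated by the charges of those entries whose fields the model contains in sufficient number, together with $(1,1)$ if $Y_a$, $Y_b$ or $Y_c$ is present. Our main result is that very few groups occur.

{\it (A) Whichever couplings are kept, the selection rule of a model of scalar bilinears is one of the 19 groups in Table 4, and each of them can be enforced by a symmetry. Exactly 14 of them are accidental in some model, namely those for which the table gives an example.}

\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|c|l|l|}
\hline
Generators of $\Lambda$ & Index & Condition within $\Lambda_0$ & Generic example\\
\hline
none & & $B=L=0$ & standard model\\
\hline
$(1,1)$ & & $B=L$ & $Y_a$\\
$(1,-1)$ & & $B=-L$ & $Y_d,\ X_b$\\
$(1,-3)$ & & $L=-3B$ & $X_a,\ \Sigma$\\
$(1,3)$ & & $L=3B$ & none exists\\
$(0,2)$ & & $B=0$ & $\xi$\\
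$(0,4)$ & & $B=0$, \ $L\equiv0$ mod 4 & none exists\\
$(2,0)$ & & $L=0$ & $\Delta_a,\ \Delta_b$\\
$(2,2)$ & & $B=L$ even & $\Delta_b,\ \chi$\\
$(2,-2)$ & & $B=-L$ even & $\Delta_a,\ \Lm$\\
\hline
$(1,1),\ (0,2)$ & 1 & none & $Y_a,\ \xi$\\
$(2,0),\ (0,2)$ & 2 & $B$ even & $\Delta_L,\ \xi$\\
$(1,1),\ (0,4)$ & 2 & $B-L\equiv0$ mod 4 & $Y_c,\ X_a,\ \chi$\\
$(1,-1),\ (2,2)$ & 2 & $B+L\equiv0$ mod 4 & none exists\\
$(2,0),\ (1,-3)$ & 3 & $L\equiv0$ mod 3 & $2X_a,\ \Delta_a,\ \Delta_c$\\
$(2,2),\ (2,-2)$ & 4 & $B$ even, $B-L\equiv0$ mod 4 & $Y_d,\ \Delta_b,\ \chi$\\
$(2,0),\ (0,4)$ & 4 & $B$ even, $L\equiv0$ mod 4 & $\Delta_a,\ \Delta_c,\ \chi$\\
$(2,2),\ (1,-3)$ & 4 & $3B+L\equiv0$ mod 8 & none exists\\
$(1,3),\ (2,-2)$ & 4 & $3B-L\equiv0$ mod 8 & none exists\\
\hline
\end{tabular}
\caption{The 19 selection rules, with their index in $\Lambda_0$ when it is finite. The examples have one Higgs doublet, and $2X_a$ means two copies.}
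\end{center}
\end{table}

To prove this, allow any copy of $Y_a$, $Y_b$ or $Y_c$ to be a leptoquark. This shifts the charge of a term by $-(1,1)$ for each such field and by $(1,1)$ for each conjugate, and leaves $B-L$ unchanged. No scalar has $|B|>2/3$, so every term has $|B|\le2$. A term with $B-L=0$ thus has charge $0$, $(1,1)$ or $(2,2)$. The terms with $|B-L|=2$ are trilinear, and $|B|=2$ then requires three diquarks. Their charges are therefore among $(2,0)$, $(1,-1)$, $(0,2)$ and $(1,3)$. Finally, each entry of Table 3 with $|B-L|=4$ contains at most one of $Y_{a,b,c}$, and the shift takes both $(2,-2)$ and $(0,4)$ to $\pm(1,-3)$. Hence $\Lambda$ is generated by a subset of the nine vectors
\begin{equation}
(1,1),\ \ (2,2),\ \ (2,0),\ \ (1,-1),\ \ (0,2),\ \ (1,3),\ \ (2,-2),\ \ (1,-3),\ \ (0,4). \label{nine}
\end{equation}

When two of these vectors are collinear, one is twice the other, so there are nine groups of rank one. Two independent vectors generate a subgroup of $\Lambda_0$ of index $|BL'-B'L|/2$, which is at most 4 for the vectors (\ref{nine}). The value 3 occurs only for pairs taken from $(2,0)$, $(1,3)$, $(1,-3)$, and all of them generate the same group. The value 4 occurs for pairs taken from $(2,2)$, $(2,-2)$, $(0,4)$, which again generate a single group, and for the three pairs in the last three rows of Table 4. The index of $\Lambda$ divides that of any pair it contains, so a group of index 3 or 4 is generated by one of these pairs. Adding $\Lambda_0$, its three subgroups of index 2 and the trivial group, we get $9+1+4+1+3+1=19$.

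To enforce one of these groups, take all the scalars, with a diquark copy and a leptoquark copy of each of $Y_{a,b,c}$. Impose the phases that are trivial on $\Lambda$. Exactly the terms with charge in $\Lambda$ survive. They generate $\Lambda$, because all nine vectors occur as charges. In particular $(1,3)$ is carried by $\chi Y_cY_a^\dagger$, with $Y_c$ a diquark and $Y_a$ a leptoquark.

The 14 generic examples are checked directly against Tables 2 and 3. It remains to exclude the other five groups. In a generic model we may count every $Y$ as a diquark, so the generator $(1,3)$ is not available. None of the five groups contains $(1,1)$ or $(0,2)$, so $Y_{a,b,c}$ and $\xi$ must be absent.
\begin{itemize}
\item[(a)] The groups $L=3B$ and $3B-L\equiv0$ mod 8 cannot be generated without $(1,3)$. Of the other eight vectors, the first contains none and the second only $(2,-2)$.

\item[(b)] The group generated by $(0,4)$ needs one of the terms $\Delta_cX_a^{\dagger2}\chi$ and $\Delta_c\Delta_a^\dagger\chi^2$. The first requires two copies of $X_a$, which give $X_a^3\phi^\dagger$ with charge $(1,-3)$. The second is accompanied by $\Delta_a^2\Delta_c$ with charge $(2,0)$.

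\item[(c)] The group $B+L\equiv0$ mod 4 needs a term of charge $(1,-1)$, and another of charge $(2,2)$ or $(0,4)$. The fields $X_a$ and $\Sigma$ cannot both be present, because of $X_a^3\Sigma^\dagger$. The first term is therefore $Y_dX_a\phi$ or $D_-X_bH^\dagger$. The second contains an $E_0$ or a $D_+$, so $\chi$ or $\Delta_c$ is present. Now $\Delta_c$ gives $D_-^2\Delta_c$ with charge $(2,0)$. Likewise $\chi$ gives $Y_dX_a\phi^\dagger\chi^\dagger$ with charge $(1,-3)$, or $D_-X_bH\chi$ with charge $(1,1)$. None of these charges lies in the group.

\item[(d)] The group $3B+L\equiv0$ mod 8 contains only $(2,2)$ and $(1,-3)$ of the nine vectors, and needs both. Since $Y_d$ together with an $X$ gives $(1,-1)$, the $(1,-3)$ term requires $X_a$ with either $\Sigma$ or a second $X_a$. The $(2,2)$ term contains $\Delta_b$, or $\Delta_L$, or both $\Delta_a$ and $\Delta_c$. The last case gives $(2,0)$. In the first two, either $D_0X_a\Sigma^\dagger$ gives $(1,-1)$ or $D_0X_a^{\dagger2}$ gives $(0,2)$.
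\end{itemize}
This completes the proof of (A).

One consequence is that no model of scalar bilinears violates $B$ only in multiples of three, whatever symmetry is imposed. Another is that lepton number can be accidentally conserved modulo 3 or 4, rules which were obtained from imposed discrete symmetries in \cite{fhs,fh}. The model $\{\Delta_a,\Delta_c,\chi\}$ allows $n-\bar n$ oscillations and changes of $L$ by four units, but neither proton decay nor neutrinoless double beta decay. The model $\{Y_d,\Delta_b,\chi\}$ allows dinucleon decays with $B=L$ and with $B=-L$, but none with $L=0$.

In the model $\{2X_a,\Delta_a,\Delta_c\}$, neutrons can oscillate while a nucleon must emit at least three leptons or antileptons. Apart from extra copies, this is the only generic model in its class. Indeed, the class needs both $(2,0)$ and $(1,-3)$, so $X_a$ is present and every $Y$ is absent. The $(2,0)$ term then contains $\Delta_a$. This excludes $\Sigma$ through $\Delta_aX_a\Sigma$, so that two copies of $X_a$ are needed. These exclude $\Delta_b$ and $\Delta_L$, which forces $\Delta_c$. Finally $X_b$, $\chi$, $\xi$ and $\Lm$ are excluded by $\Delta_cX_a^\dagger X_b^\dagger$, $\Delta_cX_a^{\dagger2}\chi$, $\xi\phi^2$ and $\Delta_a^3\Lp$. With at most one copy of each scalar there are thus exactly 13 accidental rules.

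We turn to proton decay. If every element of $\Lambda$ has even $B$, the proton is stable to all orders. Otherwise some term has $|B|=1$, and a generic model has no symmetry to prevent the decay. We call the model {\it stable} in the first case.

{\it (B) A generic model is stable if and only if its scalars, other than Higgs doublets, all belong to one of the four sets}
\begin{equation}
\begin{array}{l}
{\cal P}_1=\{\chi,\ \xi,\ \Lm,\ \Delta_a,\ \Delta_b,\ \Delta_c,\ \Delta_L,\ Y_d,\ \Sigma\},\\[2pt]
{\cal P}_2=\{\chi,\ \xi,\ \Lm,\ \Delta_a,\ \Delta_b,\ \Delta_c,\ \Delta_L,\ X_a,\ X_b\},\\[2pt]
{\cal P}_3=\{\chi,\ \xi,\ \Lm,\ X_b,\ \Sigma\},\\[2pt]
{\cal P}_4=\{\chi,\ \xi,\ \Delta_c,\ X_b,\ \Sigma\}.
\end{array}
\end{equation}
{\it At most one copy of $X_a$ is allowed, and any number of copies of the others.}

The Yukawa couplings exclude $Y_{a,b,c}$. Without them, every term of odd $B$ contains an $X$, so ${\cal P}_1$ is stable and covers all stable models with no $X$. Now let an $X$ be present. Then $Y_d$ is excluded by $Y_dX_a\phi$ or $Y_dX_b\phi^\dagger$, and all remaining diquarks are sextets. If $\Sigma$ is absent, rule (i) leaves $X_a^3\phi^\dagger$ as the only term of odd $B$. By (\ref{two}) it exists precisely when there are two or more copies of $X_a$, and we obtain ${\cal P}_2$. If $\Sigma$ is present, the terms
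\begin{equation}
X_a^3\Sigma^\dagger,\qquad \Delta_aX_b\Sigma^\dagger,\qquad \Delta_b^2X_b^\dagger\Sigma,\qquad \Delta_L^2X_b^\dagger\Sigma
\end{equation}
exclude $X_a$, $\Delta_a$, $\Delta_b$ and $\Delta_L$. The only term of odd $B$ left in the tables is $\Delta_cX_b\Sigma^\dagger\Lm$. Removing $\Delta_c$ gives ${\cal P}_3$ and removing $\Lm$ gives ${\cal P}_4$, which proves (B).

Thus exactly $2^9+3\cdot2^7+12=908$ of the $2^{14}$ generic models with one Higgs doublet and at most one copy of each other scalar are stable. Note the role of $\Sigma$, which carries neither $B$ nor $L$ but turns a single $X_a$ into a source of proton decay.

{\it (C) A stable generic model violates $B$ if and only if it contains one of the twelve sets}
\begin{equation}
\begin{array}{l}
\{\Delta_a,\Delta_b\},\quad \{\Delta_a,\Delta_L\},\quad \{\Delta_a,\Delta_c\},\quad \{Y_d,\Delta_c\},\\[2pt]
\{\Delta_b,\chi\},\quad \{3\Delta_L,\chi\},\quad \{\Delta_L,\xi\},\quad \{\Delta_a,\Lm\},\quad \{3Y_d,\Lm\},\\[2pt]
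\{\Delta_b,\Delta_c,\Lm\},\quad \{\Delta_L,\Delta_c,\Lm\},\quad \{\Delta_a,X_a,X_b\}.
\end{array} \label{twelve}
\end{equation}

Such a model must have a term with $B=2$ that contains no $Y_{a,b,c}$ and does not combine $Y_d$ with an $X$. The trilinear terms of this kind are $\Delta_a\Delta_b^2$, $\Delta_a\Delta_L^2$, $\Delta_a^2\Delta_c$ and $Y_d^2\Delta_c$, which give the first line. The quartic terms not containing one of these four sets are
\begin{equation}
\begin{array}{l}
\Delta_b^3\chi,\quad \Delta_b\Delta_L^2\chi,\quad Y_d^2\Delta_b\chi^\dagger,\quad \Delta_L^3\chi,\\[2pt]
\Delta_L^3\xi,\quad \Delta_b\Delta_L^2\xi,\quad \Delta_b^2\Delta_L\xi,\quad Y_d^2\Delta_L\xi^\dagger,\\[2pt]
\Delta_a^3\Lp,\quad Y_d^2\Delta_a\Lp,\quad Y_d^3\Lp,\\[2pt]
\Delta_c\Delta_b^2\Lm,\quad \Delta_c\Delta_L^2\Lm,\quad \Delta_a^2X_aX_b .
\end{array}
\end{equation}
Using (\ref{three}), their minimal field contents are the other eight sets, which proves (C). The first nine sets in (\ref{twelve}) are the models of \cite{afw}, and the next two appear in \cite{gy,hmw}. The last, which has the selection rule $(2,-2)$, is the only one with leptoquarks. Statement (C) shows that no further minimal model exists, however many fields are allowed.

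These results extend to all the scalars that couple linearly to the standard model at the renormalizable level. Besides the bilinears, these are $S\,(1,1,0)$, $\Xi\,(1,3,0)$, $\Theta_1\,(1,4,1/2)$ and $\Theta_3\,(1,4,3/2)$, which couple to Higgs doublets and have $B=L=0$ \cite{dbl}.

{\it (D) Statements (A), (B) and (C) remain true when any number of $S$, $\Xi$, $\Theta_1$ and $\Theta_3$ are added.}

A term of nonzero $B-L$ containing $S$ or $\Xi$ is one of the types (\ref{t3}) multiplied by that field. Any other term with $S$ or $\Xi$ has zero charge when the $Y$'s are counted as diquarks. The $\Theta$'s enter (\ref{t3}) and (\ref{t4}) as further members of $H$, with the color rules of $\phi$. The new terms with $|B-L|=4$ are of types $XXXH$, $EEHH$ and $DXHE^\dagger$, and have charge $(1,-3)$ or $(0,4)$ under either assignment. The list (\ref{nine}) is therefore unchanged, and $(1,3)$ still requires a leptoquark assignment. In the absence of $Y_{a,b,c}$, the new terms relevant to the proofs are the following.
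\begin{itemize}
\item Those of odd $B$ contain $Y_d$ and an $X$, or are an existing trilinear $DX\Sigma^{(\dagger)}$ times $S$ or $\Xi$, or are $X_a^3\Theta_1^\dagger$ or $X_a^2X_b\Theta_3^\dagger$. The last two are antisymmetric in color and symmetric in isospin, so they need at least two copies of $X_a$.
\item Those with $B=2$ are $DDD$ times $S$ or $\Xi$, and contain a set from the first line of (\ref{twelve}).
\item Those of charge $(0,4)$ contain $\xi$, or contain both $\chi$ and $\Lm$, or equal $\chi^2\Theta_1\Theta_3$. They are accompanied by $\xi\phi^2$, $\chi^2\Lp$ or $\chi\Theta_3\Theta_1^\dagger$, each of charge $(0,2)$.
\end{itemize}
In every case the fields of the new term already produce one of the couplings used in (b)--(d), (B) or (C), so those arguments apply as before.

It is natural to ask whether renormalizability alone limits the accidental selection rules. It does not.

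{\it (E) Every subgroup $\Lambda$ of $\Lambda_0$ is the selection rule of the most general renormalizable Lagrangian for the standard model plus some finite set of scalars. These may be taken to be color singlets or triplets and weak singlets or doublets, and they carry no new conserved charge.}

The construction uses a chain of quartic couplings of the clockwork kind \cite{clock}, here enforced by hypercharge alone. Write $q=(y,B,L)$, and let $w=(-2,0,2)$ be the value for $\Lm$. A color and isospin singlet with $q=nw$ is said to have {\it weight} $n$. Suppose first that $\Lambda$ has a single generator $(b,l)$. Form a string of $3b$ factors $X_b$, $(3b+l)/2$ factors $\Lm$ and $2l-b$ factors $\phi$, where negative numbers mean conjugates. It has $q=(0,b,l)$, zero triality and an even number of doublets. Add three trivial factors 1 at each end and call the result $f_1f_2\cdots f_N$.

Choose an even $K$ with $3^{K/2}>100N$. For $1\le i\le5$ set $t_{k,i}=3^{K(5k+i)}$ if $0<k<N$, and $t_{0,i}=t_{N,i}=0$. Besides $\phi$ and $X_b$, introduce
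\begin{equation}
\begin{array}{lll}
T_j & \mbox{of weight } 3^j, & 0\le j\le5NK,\quad T_0=\Lm,\\[2pt]
U_{k,i} & \mbox{of weight } \sum_{s\le i}(t_{k,s}-t_{k-1,s}), & 1\le k\le N,\quad 1\le i\le 5,\\[2pt]
Z_k & \mbox{with } q=\big(\sum_s t_{k,s}\big)w+q(f_1\cdots f_k),\quad & 0<k<N .
\end{array}
\end{equation}
The field $Z_k$ is a $1$, $3$ or $3^*$ of color according to the triality of $f_1\cdots f_k$. It is a weak singlet or doublet according to the parity of the number of doublets in that product. Only $\phi$, $X_b$ and $\Lm$ have hypercharges small enough for Yukawa couplings, and these couplings have zero charge. Let $T[t]$ denote the $T$ of weight $t$, and put $T[0]=U_{k,0}=Z_0=Z_N=1$. The potential contains the nonvanishing terms
\begin{equation}
T_{j+1}^\dagger T_j^3,\qquad U_{k,i}^\dagger U_{k,i-1}T[t_{k,i}]\,T[t_{k-1,i}]^\dagger,\qquad Z_k^\dagger Z_{k-1}U_{k,5}f_k .
\end{equation}
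They fix the phase of every new field in terms of those of $\phi$, $X_b$ and $\Lm$. All have $q=0$ except the last one at $k=N$, which has $q=(0,b,l)$.

We must show that every other term also has its charge in $\Lambda$. Consider an invariant product of at most four scalars, of which $m$ are $T$'s or their conjugates. Hypercharge conservation gives
\begin{equation}
\sum_{0<k<N}\ \sum_i n_{k,i}\,t_{k,i}+\sum_{m\ \rm terms}\pm3^{j}+\delta=0,\qquad |n_{k,i}|\le4-m,\quad |\delta|\le4N . \label{dig}
\end{equation}
The integers $n_{k,i}$ come from the $U$'s and $Z$'s. The remainder $\delta$ comes from $\phi$, $X_b$ and the factors $f$ in the $Z$'s.

Suppose that $n_{k,i}\ne0$, write $t_{k,i}=3^p$, and suppose that no $T_j$ with $|j-p|<K/2$ occurs. The larger terms of (\ref{dig}) are then multiples of $3^{p+K/2}$, and the smaller ones add up to less than $3^p$ in magnitude. So $n_{k,i}3^p$ plus the smaller terms is nonzero and less than $3^{p+K/2}$ in magnitude, which is impossible. Each nonzero $n_{k,i}$ thus needs a $T$ of its own, and
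\begin{equation}
\textstyle\sum|n_{k,i}|\le m(4-m)\le4 . \label{bound}
\end{equation}

Link $k-1$ to $k$ whenever some $U_{k,i}$ or its conjugate occurs in the product. This divides $\{0,\dots,N\}$ into intervals. On an interval containing neither $0$ nor $N$, the $U$'s cancel in the sum of the $n_{k,i}$, while each $Z$ contributes $5$ and each $Z^\dagger$ contributes $-5$. By (\ref{bound}), $Z$ and $Z^\dagger$ occur there equally often. If a $Z_k$ or its conjugate occurs in an interval containing $0$ or $N$, there are at most three links, so $k\le3$ or $k\ge N-3$. Because of the trivial factors, its $q$ is then a multiple of $w$ modulo $(0,b,l)$.

The other $Z$'s come in pairs $Z_kZ_{k'}^\dagger$. Up to a multiple of $w$, such a pair carries the charges of $|k-k'|$ factors $f$, and it requires at least $|k-k'|$ fields $U$. The whole product therefore has
\begin{equation}
q\equiv\alpha\,q(X_b)+\beta\,q(\phi)+nw \quad \mbox{modulo } (0,b,l),
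\end{equation}
with $|\alpha|+|\beta|\le2$ if there is a pair and $|\alpha|+|\beta|\le4$ if there is none. Hypercharge requires $7\alpha+3\beta=12n$. For $|\alpha|+|\beta|\le3$ the only solution is $\alpha=\beta=n=0$. For $|\alpha|+|\beta|=4$ there is no room for another field, so $n=0$ and there is no solution. The charge of the product thus lies in $\Lambda$.

If $\Lambda$ has two generators, introduce a second set of $U$'s and $Z$'s for the second one. Use further powers of $3^K$ for its $t$'s, extend the chain of $T$'s, and choose $K$ for the longer string. The bound (\ref{bound}) holds as before, and the intervals are formed separately in the two sets. Every subgroup of $\Lambda_0$ has at most two generators, so (E) follows. The hypercharges used are enormous, and the construction is an existence proof rather than a realistic model.

In summary, we have completed the list of baryon and lepton number violating couplings of the scalar bilinears and used it to obtain the exact selection rule of every model built from them. There are 19 such rules, of which 14 can be accidental. Proton stability in generic models is decided by four maximal sets of fields, and baryon number violation without proton decay by twelve minimal sets. Any other selection rule requires fields beyond those considered in (A) and (D), and scalars of large hypercharge suffice to make each one accidental.

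\begin{thebibliography}{99}
\bibitem{wein} S. Weinberg, Phys. Rev. D {\bf 22}, 1694 (1980).
\bibitem{bfv} J. P. Bowes, R. Foot and R. R. Volkas, Phys. Rev. D {\bf 54}, 6936 (1996), hep-ph/9609290.
\bibitem{mrs} E. Ma, M. Raidal and U. Sarkar, Phys. Rev. D {\bf 60}, 076005 (1999).
\bibitem{kms} H. V. Klapdor-Kleingrothaus, E. Ma and U. Sarkar, hep-ph/0210156.
\bibitem{afw} J. M. Arnold, B. Fornal and M. B. Wise, Phys. Rev. D {\bf 87}, 075004 (2013), arXiv:1212.4556.
\bibitem{gy} S. Gardner and X. Yan, arXiv:1808.05288.
\bibitem{hmw} A. Helset, C. Murgui and M. B. Wise, arXiv:2104.03316.
\bibitem{ks} S. Kovalenko and I. Schmidt, Phys. Lett. B {\bf 562}, 104 (2003).
\bibitem{cs} A. Crivellin and L. Schnell, arXiv:2105.04844.
\bibitem{dfs} I. Dor\v{s}ner, S. Fajfer and O. Sumensari, arXiv:2202.08287.
\bibitem{hst} J. Heeck, D. Sokhashvili and A. Thapa, arXiv:2603.17050.
\bibitem{hs} J. Heeck and D. Sokhashvili, arXiv:2611.08621.
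\bibitem{fhs} R. M. Fonseca, M. Hirsch and R. Srivastava, Phys. Rev. D {\bf 97}, 075026 (2018).
\bibitem{fh} R. M. Fonseca and M. Hirsch, Phys. Rev. D {\bf 98}, 015035 (2018), arXiv:1804.10545.
\bibitem{dbl} J. de Blas, M. Chala, M. P\'erez-Victoria and J. Santiago, arXiv:1412.8480.
\bibitem{clock} K. Choi and S. H. Im, JHEP {\bf 01}, 149 (2016); D. E. Kaplan and R. Rattazzi, Phys. Rev. D {\bf 93}, 085007 (2016).
\end{thebibliography}

\end{document}
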